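\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\bin}{Bin}

\begin{document}

\title{On K-wise Independence and the Fourier Spectrum\\ of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A boolean function is fooled by all $k$-wise independent distributions exactly
when it lies between two polynomials of degree $k$ which are close in $L_1$.
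Benjamini, Gurel-Gurevich and Peled asked whether such a ``sandwich''
approximation is stronger than approximation in $L_2$. That is, must the
function have most of its Fourier mass on levels of order at most $k$?

We show that the answer is no, by a polynomial margin. For an absolute $c>0$ and
arbitrarily large $k$, we construct boolean functions which every $k$-wise
independent distribution fools with error $e^{-k^c}$, although all but
$e^{-k^c}$ of their Fourier mass lies above level $k^{1+c}$. The exponent $1+c$
cannot exceed $2$.

We also give a criterion which does turn Fourier estimates into fooling. It shows
that $n^{3/4+o(1)}$-wise independence determines the crossing probability of an
$n\times n$ box in critical percolation on the triangular lattice, while
$n^{3/8-o(1)}$-wise independence does not. For iterated majority of threes of
height $h$, it shows that $O(h(3/2)^h)$-wise independence suffices.
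\end{abstract}

\section{Introduction}

Let $f$ be a boolean function of $n$ unbiased bits, and suppose we only know that
every $k$ of the bits are independent. This determines the mean of each monomial
of degree at most $k$, so one expects it to determine the mean of $f$ only when
$f$ is made mostly of such monomials. Majority conforms to this picture: most of
its Fourier mass is on bounded levels, and it is fooled as soon as $k\to\infty$.
So does XOR, whose mass is on level $n$ and which needs $k=n$.

Benjamini, Gurel-Gurevich and Peled \cite{BGP} denote by $K_2$ the amount of
independence which fools $f$. They showed, using majority of majorities, that
$K_2$ can be far \emph{above} the levels carrying the Fourier mass. Whether it
can be far \emph{below} them is one of their main open questions. In dual terms,
it asks whether sandwich $L_1$ approximation by polynomials implies $L_2$
approximation of comparable degree.

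There is a good reason to expect that it does. If $f$ is $\pm1$-valued and has no
mass at all on levels up to $k$, then $1+f$ is the density of a $k$-wise
independent distribution under which $f$ is constant. Our main result, theorem
\ref{main}, shows that this reasoning breaks down when ``no mass'' is replaced by
``almost no mass''. There are functions fooled by $k$-wise independence with
error $e^{-k^c}$ for which
\[
\E(f-P)^2\ge 1-e^{-k^c}\qquad\text{for every polynomial $P$ of degree at most }k^{1+c}.
\]
As a by-product we get non-negative polynomials of degree $k$ on the cube which
are far in $L_1$ from every sum of squares of degree $o(k^{1+c})$.

Sandwiching polynomials are the basis of the theorems of Bazzi \cite{Baz},
Razborov \cite{Raz} and Braverman \cite{Bra} on bounded depth circuits, where
they are built from $L_2$ approximations at the price of a larger degree. They,
and the weaker non-negative approximations, are now also widely used in learning
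theory (\cite{GKK}, \cite{KSV}, \cite{LMZ}). Plain $L_1$ approximations, too, are
commonly derived from noise stability (see \cite{PSW}). The closest earlier result
in the opposite direction is the Markov type inequality of \cite{FHKL} and
\cite{EI}. Its proof, which we recall in section \ref{markov_sec}, shows that the
gap in our theorem is at most quadratic.

The construction has two steps. In section \ref{gadget_sec} we gain a constant
factor for a XOR of many small gadgets. Multiplying level $j$ by $e^{ij\theta}$
preserves the $L_2$ norm of a boolean function but can lower its $L_1$ norm, and
we trade this slack for degree. The gadget is chosen so that the \emph{absolute
value} of the error is itself a polynomial of low degree, and this is what gives
a sandwich. In section \ref{main_sec} we compose the resulting function with
itself. The tool of section \ref{comp_sec} lets the gains multiply without any
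growth of the error. Complex noise parameters are used in \cite{EI}, and
amplifying a finite gap by composition is familiar from \cite{NS}.

We then turn to two monotone functions considered in \cite{BGP}. In section
\ref{witness_sec} we show that $f$ is fooled if certain auxiliary functions, which
locate a bit where a $1$-input and a $(-1)$-input differ, have small Fourier
tails. In section \ref{perc_sec} we apply this to critical percolation in a box of
side $n$ and get $K_2\le n^{3/4+o(1)}$. This is much less than the length of any
crossing. The bound one gets by exploring the interface, as in \cite{SS}, is
$n^{7/4+o(1)}$. In section \ref{maj_sec} we treat iterated majority of threes,
for which uniform approximation \cite{RS} gives $2^h$ in place of our
$h(3/2)^h$. For both functions our lower bound is roughly the square root of the
upper bound, and we do not determine the true exponent.

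\section{Basic definitions and properties}

Bits and boolean functions take values in $\{-1,1\}$. The uniform distribution is
$\P$. Expectations and norms refer to $\P$ unless marked otherwise.

\begin{definition}
$\A(n,k)$ is the set of distributions on $\{-1,1\}^n$ under which any set of at
most $k$ bits is uniform. For a boolean function $f$,
\[
\eps^f(k)=\max_{\Q\in\A(n,k)}\Q(f=1)-\min_{\Q\in\A(n,k)}\Q(f=1).
\]
For a sequence of functions we write $K_2\le k$ if $\eps^f(k)\to0$, and $K_2>k$
otherwise.
\end{definition}

A real function on the cube is written $v=\sum_S\hat v(S)\chi_S$, where
$\chi_S(x)=\prod_{i\in S}x_i$. We let $v^{\le k}$ be the part with $|S|\le k$, put
$W^{\ge k}(v)=\sum_{|S|\ge k}\hat v(S)^2$, and define $W^{\le k}$ likewise. The
\emph{level} of a boolean function $f$ is the random variable $|S|$, where $S$ is
drawn with probability $\hat f(S)^2$.

Let $g$ be a boolean function of $m$ bits with $\E g=0$. Its \emph{iterates} are
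$f_0(x)=x$ and $f_{h+1}=g(u_1,\dots,u_m)$, where the $u_i$ are copies of $f_h$ on
disjoint sets of bits. All of them have mean zero. Hence the terms of
$f_{h+1}=\sum_S\hat g(S)\prod_{i\in S}u_i$ have disjoint Fourier supports. Since
levels add under products on disjoint sets of bits, we get the following standard
fact.

\begin{lemma}\label{gw}
The level of $f_h$ is distributed as the size $Z_h$ of generation $h$ in a
Galton--Watson process whose offspring distribution is the level of $g$.
\end{lemma}

\section{General tools}

\subsection{Duality -- the sandwich seminorm}

By linear programming duality (\cite{Baz}, \cite{BGP}), $\eps^f(k)$ is the minimum
of $\E(P^+-P^-)$ over polynomials of degree at most $k$ with
$P^-\le (1+f)/2\le P^+$ on the cube. Substituting $P^\pm=(1+P\pm R)/2$, this reads
\begin{equation}\label{dual}
\eps^f(k)=\min\{\E R\ :\ |f-P|\le R,\ \deg P\le k,\ \deg R\le k\}.
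\end{equation}
We take \eqref{dual} as the definition of $\eps^f(k)$ for real valued $f$. It is
a seminorm in $f$. Moreover, for any real functions $v,w,r$,
\begin{equation}\label{dom}
|v-w|\le r\quad\Longrightarrow\quad \eps^v(k)\le\eps^w(k)+\E r+2\eps^r(k).
\end{equation}
Indeed, if $|w-P_1|\le R_1$ and $|r-P_2|\le R_2$, then $|v-P_1|\le R_1+P_2+R_2$
and $\E P_2\le\E r+\E R_2$.

\subsection{A bound from Markov's inequality}\label{markov_sec}

The next argument is the one used in \cite{FHKL} and \cite{EI} to bound the
Laplacian of a polynomial.

\begin{proposition}\label{markov}
For any boolean $f$, any $k$ and any $d\ge1$,
\[
W^{\ge d}(f)\le4\eps^f(k)+4k^2/d.
\]
\end{proposition}

\begin{proof}
Let $\eps=\eps^f(k)\le 1$ and take $P$ of degree at most $k$ with
$\|f-P\|_1\le\eps$. For $\rho\in[-1,1]$ the noise operator
$T_\rho\chi_S=\rho^{|S|}\chi_S$ is an averaging operator, hence a contraction of
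$L_1$. So $\psi(\rho)=\E[f\,T_\rho P]$ is a polynomial of degree at most $k$ which,
on $[-1,1]$, is bounded by $2$ and is within $\eps$ of $\E[f\,T_\rho f]$. Markov's
inequality for polynomials gives $|\psi'|\le2k^2$ there. With $\rho=1-1/d$ we get
$(1-e^{-1})W^{\ge d}(f)\le1-\E[f\,T_\rho f]\le2\eps+2k^2/d$.
\end{proof}

\subsection{Sandwiching a composition}\label{comp_sec}

If every input of a polynomial is replaced by a very accurate approximation, the
degree is multiplied by a large constant, which we cannot afford. Instead we let
the inputs share one budget of extra degree. A similar truncation is used by
Sherstov \cite{She} for uniform approximation.

\begin{lemma}\label{comp}
Let $0<\eta\le1$ and let $u$ be a boolean function with $\eps^u(LK)\le\eta^L$ for
all integers $L\ge1$. Let $u_1,\dots,u_m$ be copies of $u$ on disjoint sets of
bits, and let $\varphi:\{-1,1\}^m\to\mathbb R$ have degree at most $d$. Then for
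all integers $L\ge0$,
\[
\eps^{\varphi(u_1,\dots,u_m)}(LK)\le 2^m\|\varphi\|_1\,3^L\eta^{L-d}.
\]
\end{lemma}

\begin{proof}
Since $\sum_S|\hat\varphi(S)|\le2^m\|\varphi\|_1$, it is enough to show that
\begin{equation}\label{prod}
\eps^{u_1\cdots u_s}(LK)\le3^L\eta^{L-s}\qquad\text{for all }L\ge0.
\end{equation}
We use induction on $s$, the case $s=0$ being trivial. Let $v=u_2\cdots u_s$.
Choose $P_a,R_a$ of degree at most $aK$ in the bits of $u_1$, with
$|u_1-P_a|\le R_a$ and $\E R_a\le\eta^a$. Here $P_0=0$ and $R_0=1$. Write
\[
u_1v=\sum_{a=1}^L(P_a-P_{a-1})v+(u_1-P_L)v.
\]
For the $a$-th term, take an optimal pair $P',R'$ for $v$ at degree $(L-a)K$. The
term differs from $(P_a-P_{a-1})P'$ by at most $(R_a+R_{a-1})R'$, and both of
these polynomials have degree at most $LK$. By independence and the induction
hypothesis,
\[
\E(R_a+R_{a-1})R'\le2\eta^{a-1}\cdot3^{L-a}\eta^{L-a-s+1}=2\cdot3^{L-a}\eta^{L-s}.
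\]
The last term differs from $0$ by at most $R_L$, because $|v|=1$. The total is at
most $(3^L-1)\eta^{L-s}+\eta^L$, which proves \eqref{prod}.
\end{proof}

\subsection{Witnesses and Fourier tails}\label{witness_sec}

Identities of the form \eqref{wit} below are familiar from span programs and
quantum query algorithms (\cite{RS}, \cite{BR}). There one bounds the size of the
witnesses $a_\alpha,b_\alpha$. Here the relevant quantity is the spectrum of the
$b_\alpha$. As in \cite{Baz}, the passage from $\Q$ to $\P$ is made on the square
of a polynomial.

\begin{proposition}\label{witness}
Let $A\subset\{-1,1\}^n$ and suppose that for all $x,y$,
\begin{equation}\label{wit}
1_A(x)\,(1-1_A(y))=\sum_\alpha a_\alpha(x)\,(x_{i(\alpha)}-y_{i(\alpha)})\,b_\alpha(y),
\end{equation}
where the sum is finite and $|a_\alpha|\le1$. Then for every $\Q\in\A(n,2k+2)$,
\[
\sqrt{\Q(A)}\le\sqrt{\P(A)}+\sum_\alpha\sqrt{W^{\ge k}(b_\alpha)}.
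\]
\end{proposition}

\begin{proof}
Let $P=(1_A)^{\le k}$. Multiply \eqref{wit} by $\sum_{|S|\le k}\chi_S(x)\chi_S(y)$
and average over a uniform $y$. This gives, at every $x$,
\[
1_A=1_AP+\sum_\alpha a_\alpha C_\alpha,\qquad
C_\alpha=x_i\,b_\alpha^{\le k}-(x_ib_\alpha)^{\le k},\quad i=i(\alpha).
\]
All but two levels cancel in $C_\alpha$:
\[
C_\alpha=\sum_{|S|=k,\ i\notin S}\hat b_\alpha(S)\chi_{S\cup\{i\}}
-\sum_{|S|=k+1,\ i\in S}\hat b_\alpha(S)\chi_{S\setminus\{i\}}.
\]
Both $P^2$ and $C_\alpha^2$ have degree at most $2k+2$. Therefore
$\E_\Q P^2=\E P^2\le\P(A)$ and
$\E_\Q C_\alpha^2=\E C_\alpha^2\le W^{\ge k}(b_\alpha)$. Now apply the triangle
inequality in $L_2(\Q)$.
\end{proof}

\section{Boolean functions}

\subsection{XOR of majorities}\label{gadget_sec}

Consider the function of four bits
\[
u=x_4\Maj(x_1,x_2,x_3)=\tfrac12(x_1+x_2+x_3)x_4-\tfrac12x_1x_2x_3x_4.
\]
Let $M$ be a multiple of $100$ and let $g_M$ be the product of $M$ copies of $u$
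on disjoint sets of bits. Its level is $2M+2\bin(M,\frac14)$, which is
concentrated around $2.5M$. Nevertheless, it can be sandwiched at a lower degree.

\begin{theorem}\label{gadget}
There are constants $C$ and $\lambda<1$ such that for every such $M$ there is a
real polynomial $P$ of degree at most $2.42M$ for which $R=|g_M-P|$ satisfies
\[
\deg R\le2M\qquad\text{and}\qquad\E R\le C\lambda^M.
\]
\end{theorem}

\begin{proof}
For complex $z$ let $u_z=\frac12(x_1+x_2+x_3)x_4-\frac z2x_1x_2x_3x_4$. Then
$u_z=u\cdot w_z$, where
\[
w_z=\begin{cases}(3-z)/2&\text{if }x_1=x_2=x_3\quad(\text{probability }1/4),\\
(1+z)/2&\text{otherwise.}\end{cases}
\]

\emph{Step 1: slack on the unit circle.} Let $|z|=1$ and
$s=1-\operatorname{Re}z$. In the first case $|w_z|^2=1+3s/2$ and $|w_z|\le2$. In
the second, $|w_z|^2=1-s/2$ and $|w_z|\le1$. So $\E|w_z|^2=1$, and
$\big||w_z|-1\big|$ is at least $s/2$ and $s/4$ respectively. Hence
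\begin{equation}\label{slack}
\E|w_z|=1-\tfrac12\E(|w_z|-1)^2\le1-\tfrac7{128}s^2.
\end{equation}

\emph{Step 2: spending the slack.} Let $H(z)=(1-z)(3-z)/2$. Then $H(1)=0$ and
$H'(1)=-1$, and for $z=e^{i\theta}$ we have
$\operatorname{Re}H(z)=\frac32-2\cos\theta+\frac12\cos2\theta=s^2$. Define
\[
\Phi(z)=\E\,\big|e^{H(z)/20}u_z\big|.
\]
We have $\Phi(1)=1$. Since $\frac1{20}<\frac7{128}$, \eqref{slack} gives $\Phi<1$
on the rest of the unit circle. Near $z=1$ the function $w_z$ does not vanish, so
$\Phi$ is smooth there. For real $z$ near $1$ it equals $e^{H(z)/20}(3+z)/4$, so
its radial derivative at $1$ is $\frac14-\frac1{20}=0.2$.

We claim that there are $r>1$ and $\lambda<1$ with
\begin{equation}\label{circle}
\Phi(z)\le\lambda r^{0.21}\qquad\text{for all }|z|=r.
\end{equation}
Indeed, the derivative in $r$ of $r^{-0.21}\Phi(re^{i\theta})$ is negative at
$(r,\theta)=(1,0)$, hence in some region $1\le r\le r_0$, $|\theta|\le\theta_0$.
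So $r^{-0.21}\Phi(re^{i\theta})<1$ in this region when $r>1$. For
$\theta_0\le|\theta|\le\pi$ the same strict inequality holds at $r=1$, and so by
compactness for all $r$ close to $1$. Fix such an $r\in(1,r_0]$ and take the
maximum over $\theta$.

\emph{Step 3: truncation.} Let $u^{(1)}_z,\dots,u^{(M)}_z$ be the copies of $u_z$
on the $M$ sets of bits, and expand the entire function
\[
G_z=e^{MH(z)/20}\prod_{i=1}^Mu^{(i)}_z=\sum_{j\ge0}c_j(x)z^j.
\]
Each $c_j$ is a real polynomial in $x$ of degree at most $2M+2j$, and
$\sum_jc_j=G_1=g_M$. By independence $\|G_z\|_1=\Phi(z)^M$, so Cauchy's formula
and \eqref{circle} give $\|c_j\|_1\le\lambda^Mr^{0.21M-j}$. Thus
$P=\sum_{j\le0.21M}c_j$ has degree at most $2.42M$, and
$\|g_M-P\|_1\le\lambda^M/(r-1)$.

\emph{Step 4: the degree of $R$.} Let $e_i$ indicate that the first three bits of
the $i$-th set are equal. It is a copy of $(1+x_1x_2+x_1x_3+x_2x_3)/4$, so it has
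degree $2$. The ratio $G_z/g_M$ depends on $x$ only through $e_1,\dots,e_M$. The
same is then true of each $c_j/g_M$, and of $R=|1-P/g_M|$. Every function of
$e_1,\dots,e_M$ is a multilinear polynomial in them, so $\deg R\le2M$.
\end{proof}

The bit $x_4$ is there to raise the level of $g_M$ and the degree of $P$ by $M$
while leaving $R$ unchanged. Without it, our bound on the degree of $R$ would
exceed the typical level.

\subsection{Iterated XOR of majorities}\label{main_sec}

We can now answer the question of \cite{BGP}.

\begin{theorem}\label{main}
There are constants $M$ and $c>0$ with the following property. Let $f_h$ be the
$h$-th iterate of $g_M$, a function of $(4M)^h$ bits, and let $k=(2.46M)^h$. Then
for all large $h$,
\[
\eps^{f_h}(k)\le e^{-k^c}\qquad\text{and}\qquad W^{\le k^{1+c}}(f_h)\le e^{-k^c}.
\]
\end{theorem}

\begin{proof}
Let $P,R,C,\lambda$ be as in theorem \ref{gadget} and put
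\[
m=4M,\qquad d=2.42M,\qquad q=2.45M,\qquad\eta=2C\lambda^M.
\]
Since $\eta^{q-d}=e^{-\Omega(M^2)}$, we may fix $M$ so large that
\begin{equation}\label{choice}
\eta\le e^{-1}\qquad\text{and}\qquad 2^m3^q\eta^{q-d}\le\eta/6.
\end{equation}

\emph{Fooling.} We prove by induction on $h$ that
\begin{equation}\label{profile}
\eps^{f_h}(Lq^h)\le\eta^L\qquad\text{for all integers }L\ge1.
\end{equation}
For $h=0$ the left side is $0$. Assume \eqref{profile} for $h$ and let $K=q^h$.
Write $f_{h+1}=g_M(U)$, where $U$ is a vector of $m$ copies of $f_h$ on disjoint
sets of bits. Under $\P$ the vector $U$ is uniform.

For $L=1$ we use $|g_M(U)-P(U)|\le R(U)$. Here $\E R(U)=\|R\|_1\le\eta/2$ and
$\|P\|_1\le2$, and both $P$ and $R$ have degree at most $d$. By \eqref{dom}, lemma
\ref{comp} and \eqref{choice},
\[
\eps^{f_{h+1}}(qK)\le\frac\eta2+(\|P\|_1+2\|R\|_1)\,2^m3^q\eta^{q-d}\le\eta.
\]
For $L\ge2$ we apply lemma \ref{comp} to $g_M$ itself, whose degree is $m\le Ld$:
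\[
\eps^{f_{h+1}}(LqK)\le2^m3^{Lq}\eta^{Lq-m}\le\big(2^m3^q\eta^{q-d}\big)^L\le\eta^L.
\]
This proves \eqref{profile}. In particular,
\begin{equation}\label{fool}
\eps^{f_h}(k)\le\exp\big(-\lfloor(2.46/2.45)^h\rfloor\big).
\end{equation}

\emph{The spectrum.} By lemma \ref{gw} the level of $f_h$ is distributed as $Z_h$,
where $Z_0=1$ and, given $Z_j$,
\[
Z_{j+1}=2MZ_j+2\bin(MZ_j,\tfrac14).
\]
Always $Z_j\ge(2M)^j$. By Hoeffding's inequality, the conditional probability that
$Z_{j+1}<2.49MZ_j$ is at most $\exp(-MZ_j/20000)$. Let $j_0=\lceil h/100\rceil$. If
this event occurs for no $j$ with $j_0\le j<h$, then
\[
Z_h\ge(2M)^{j_0}(2.49M)^{h-j_0}>(2.48M)^h
\]
for large $h$, because $2^{0.01}\cdot2.49^{0.99}>2.484$. Therefore
\begin{equation}\label{spec}
W^{\le(2.48M)^h}(f_h)\le h\exp\big(-M(2M)^{h/100}/20000\big).
\end{equation}
As $M$ is fixed, each of $(2.46/2.45)^h$, $(2.48/2.46)^h$ and $(2M)^{h/100}$ is a
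fixed positive power of $k$. The theorem follows from \eqref{fool} and
\eqref{spec} by taking $c$ smaller than these three exponents.
\end{proof}

By proposition \ref{markov}, no such statement holds with an exponent larger than
$2$ in place of $1+c$.

A common way to make a polynomial lie on one side of a function is to write it as
a sum of squares. The polynomials above cannot be obtained in this way, even
approximately.

\begin{corollary}
For arbitrarily large $k$ there is a polynomial $P^+$ of degree at most $k$,
non-negative on the cube and of mean $\frac12+o(1)$, such that
\[
\Big\|P^+-\sum_jr_j^2\Big\|_1\ge\tfrac14-o(1)
\]
whenever the $r_j$ have degree at most $d=o(k^{1+c})$.
\end{corollary}

\begin{proof}
Let $F=(1+f_h)/2$ and let $P^+\ge F$ be its upper sandwiching polynomial, so that
$\|P^+-F\|_1=o(1)$. Put $v=(\sum_jr_j^2)^{1/2}$. We may assume $\E v^2\le1$, since
otherwise the means alone give the claim. For neighbouring points $x,x'$ we have
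$(v(x)-v(x'))^2\le\sum_j(r_j(x)-r_j(x'))^2$. Summing over the edges of the cube,
\[
\sum_S|S|\hat v(S)^2\le\sum_j\sum_S|S|\hat r_j(S)^2\le d.
\]
So $v$ has mass $o(1)$ above level $k^{1+c}$, while $F$ has mass $\frac14-o(1)$
there. Hence $\E|F-v^2|=\E|F^2-v^2|\ge\E(F-v)^2\ge\frac14-o(1)$.
\end{proof}

\subsection{Percolation}\label{perc_sec}

View the triangular lattice as $\mathbb Z^2$ with one diagonal direction added.
Fix $1\le a\le2$ and let $\Lambda=\{0,\dots,\lfloor an\rfloor\}\times\{0,\dots,n\}$.
A site $v$ is open if $x_v=1$. Let $f=1$ if an open path in $\Lambda$ joins the
left and right sides. Otherwise $f=-1$, which happens exactly when a closed path
joins the top and the bottom.

\begin{theorem}\label{perc}
For every $\delta>0$ and $B>0$ we have $\eps^f(n^{3/4+\delta})=O(n^{-B})$, whereas
$\eps^f(n^{3/8-\delta})$ is bounded away from $0$.
\end{theorem}

In particular, the Cardy--Smirnov formula \cite{Smi} for the limiting crossing
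probability of $\Lambda$ holds for every $n^{3/4+\delta}$-wise independent
percolation with marginal $\frac12$.

Let $c_v$ indicate that $v$ is open and joined to the left side by an open path.
Put $b_*=1_{\{f=-1\}}$ and $b_v=b_*c_v$. We need the following estimate, which is
proved in the appendix.

\begin{lemma}\label{moments}
For every $\beta<5/4$ and every integer $t\ge1$ there is a $C$ such that, for all
$n$ and for $b=b_*$ or $b=b_v$,
\[
\sum_T\binom{|T|}t\hat b(T)^2\le Cn^{(2-\beta)t}.
\]
\end{lemma}

\begin{proof}[Proof of theorem \ref{perc}]
We construct an identity \eqref{wit} for $A=\{f=1\}$, following the flow and cut
witnesses of \cite{BR}. For $x\in A$ fix a simple open path $v_1,\dots,v_r$ from
left to right. For each site $v$ on it, $(x_v-y_v)/2$ indicates that $v$ is closed
in $y$. So for every $y$ we have $1-c_{v_1}(y)=(x_{v_1}-y_{v_1})/2$, and for
consecutive sites $v,w$ of the path,
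\[
c_v(y)-c_w(y)=\frac{x_w-y_w}2\,c_v(y)-\frac{x_v-y_v}2\,c_w(y).
\]
To check this, note that $c_v=c_w$ if both sites are open in $y$, and that $c$
vanishes at closed sites. Add these equations along the path and multiply by
$b_*(y)$. Since $b_*c_{v_r}=0$, the left side becomes $b_*(y)$. For $x\notin A$
take all coefficients to be zero. We obtain \eqref{wit} with $O(n^2)$ terms,
indexed by the sites of the left side and the ordered pairs of adjacent sites.
Each $a_\alpha$ takes values in $\{0,\pm\frac12\}$, and each $b_\alpha$ is $b_*$
or some $b_v$.

Let $k=\lfloor n^{3/4+\delta}/3\rfloor$ and $\beta=5/4-\delta/2$. Lemma
\ref{moments} gives
\[
W^{\ge k}(b_\alpha)\le Cn^{(2-\beta)t}\Big/\binom kt=O(n^{-\delta t/2}).
\]
For $t$ large, proposition \ref{witness} yields $\Q(A)\le\P(A)+O(n^{-B})$ for every
$(2k+2)$-wise independent $\Q$. The same argument, with the colours and the
directions exchanged, applies to the complement of $A$. This proves the first
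claim.

For the second, Garban, Pete and Schramm \cite{GPS} proved that the Fourier mass of
a quad crossing event on the levels between $1$ and $n^{3/4-\delta}$ tends to $0$.
The variance of $f$ is bounded away from $0$ by the Russo--Seymour--Welsh
estimates. Now apply proposition \ref{markov} with $k=n^{3/8-\delta}$ and
$d=n^{3/4-\delta}$.
\end{proof}

\subsection{Iterated majority of threes}\label{maj_sec}

Let $f$ be the $h$-th iterate of the majority of three bits.

\begin{theorem}
$K_2\le17h(3/2)^h$, and $K_2>k$ for any $k=o((3/2)^{h/2})$.
\end{theorem}

\begin{proof}
For $X,Y\in\{-1,1\}^3$,
\[
2(\Maj(X)-\Maj(Y))=(X_1-Y_1)(1-Y_2Y_3)+(X_2-Y_2)(1-X_1Y_3)+(X_3-Y_3)(1-X_1X_2).
\]
Split the right side into six terms, apply the identity recursively from the root,
and multiply by $\frac12 1_{\{f(x)=1\}}$. We get \eqref{wit} for $A=\{f=1\}$ with
$6^h$ terms. Each $b_\alpha$ is a product of the values of some siblings of the
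vertices on a path from the root to a leaf. These values depend on disjoint sets
of bits, and there are at most two of each height $j<h$.

In lemma \ref{gw} the offspring $\xi$ is now $1$ or $3$, with mean $3/2$. By
Hoeffding's lemma $\E e^{t\xi}\le e^{3t/2+t^2/2}$. Take $t=\frac12(2/3)^h$ and put
$t_j=\log\E e^{tZ_j}$. Then $t_0=t$ and $t_{j+1}\le\frac32t_je^{t_j/3}$. It follows
by induction that $t_j\le(2/3)^{h-j}$ for $j\le h$, since
$\sum_{i<h}(2/3)^{h-i}\le2$ and $e^{2/3}<2$. Hence
\[
W^{\ge k}(b_\alpha)\le\exp\Big(2\sum_{j<h}t_j-tk\Big)\le e^{4-tk}.
\]
For $k=\lceil8h(3/2)^h\rceil$ the sum in proposition \ref{witness} is at most
$6^he^{2-2h}$, which tends to $0$. Since $f(-x)=-f(x)$, the same bound holds for
$\{f=-1\}$, and the first claim follows.

By the Kesten--Stigum theorem (see \cite{AN}), $Z_h/(3/2)^h$ converges to an
almost surely positive limit. So $W^{\ge d}(f)\to1$ whenever $d=o((3/2)^h)$, and
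the second claim follows from proposition \ref{markov}.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item What is the largest $\gamma$ such that a function fooled by $k$-wise
independence can have its Fourier mass above level $k^{\gamma-o(1)}$? We have
shown that $1<\gamma\le2$.
\item The functions of theorem \ref{main} are not monotone. Is there a monotone
example?
\item Are the exponent $3/4$ for percolation and the base $3/2$ for iterated
majority sharp? By theorem \ref{main}, the location of the Fourier mass cannot by
itself decide this.
\end{enumerate}

\section{Appendix}

Here we prove lemma \ref{moments}. The method, bounding joint pivotality by arm
events in disjoint annuli, is standard; compare \cite{GPS}. We may assume
$\beta>0$. Distances are in $\ell_\infty$. Call the four corners of $\Lambda$
\emph{marked}, and also the site $v$ when $b=b_v$. Every site is within distance
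$n$ of a marked site.

\subsection{Arm events}

We use two results of Smirnov and Werner \cite{SW} (see also \cite{Nol}). Let
$\gamma<5/4$ and $1\le r\le R$. The probability that an annulus of radii $r,R$ is
crossed by four arms of alternating colours is at most $C_\gamma(r/R)^\gamma$. The
same bound holds for three arms of alternating colours crossing a half-plane
annulus, where the true exponent is $2$.

\begin{lemma}\label{arms}
Let $0<\gamma<5/4$ and $1\le r\le R\le n/3$, and suppose that no marked site is
within distance $R$ of $s\in\Lambda$. Then there is an event of probability at
most $C_\gamma'(r/R)^\gamma$, determined by the sites $z$ with $r<|z-s|\le R$,
which holds whenever $s$ is pivotal for $b$.
\end{lemma}

\begin{proof}
If $s$ is pivotal for $b$, then it is pivotal for $f$ or for $c_v$. In either case
it is pivotal for the connection of two \emph{terminals}: the left side, and
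either the right side or $v$. So there are open paths from $s$ to each terminal
which are not joined by any open path avoiding $s$.

Let $D$ be the distance from $s$ to the nearest side, and $D'=\min(R,\max(r,D))$.
If the annulus $r<|z-s|\le D'$ is not empty, both paths cross it and are not
joined inside it. So it has four alternating arms, an event of probability
$O((r/D')^\gamma)$. This suffices if $4D'\ge R$.

Otherwise let $s'$ be a nearest boundary site to $s$. The box of radius $R$ about
$s$ contains no corner, so it meets only one side. The set
$\{z\in\Lambda:2D'<|z-s'|\le R/2\}$ is thus a half-plane annulus, and it is
contained in $D'<|z-s|\le R$. If that side is not a terminal, both open paths cross
the half-annulus, and a closed crossing separates them. If it is a terminal, the
path to the other terminal crosses the half-annulus without being joined to that
side, so it lies between two closed crossings. In both cases there are three
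alternating arms. This event has probability $O((D'/R)^\gamma)$ and is independent
of the first one.
\end{proof}

\subsection{Proof of lemma \ref{moments}}

For $S\subset\Lambda$ let $D_Sb=\sum_{T\supset S}\hat b(T)\chi_T$. The sum to be
bounded is $\sum_{|S|=t}\|D_Sb\|_2^2$. Up to sign, $D_Sb(y)$ is the top Fourier
coefficient of $b$ on the subcube of configurations which agree with $y$ off $S$.
So $|D_Sb|\le1$, and if $D_Sb(y)\ne0$ then each $s\in S$ is pivotal somewhere in
that subcube. In that case the event of lemma \ref{arms} holds for $y$ itself, for
any annulus as in that lemma which is centred in $S$ and disjoint from $S$.

Fix $S$ with $|S|=t$. Add to $S$ a root, whose distance from $s$ is the distance
from $s$ to the marked sites, and take a minimal spanning tree. Let $d_s$ be the
maximum of $1$ and the length of the edge from $s$ towards the root. We claim that
\begin{equation}\label{tree}
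\P(D_Sb\ne0)\le C\prod_{s\in S}d_s^{-\beta},
\end{equation}
with $C$ depending only on $t$ and $\beta$.

Choose $\gamma\in(\beta,5/4)$, and then $L>6t$ so large that
$C'_\gamma(6t/L)^\gamma\le L^{-\beta}$. For $j\ge0$, join two vertices when their
distance is at most $L^j$. Call the components not containing the root
\emph{$j$-clusters}. Since the tree is minimal, there are $|\{s:d_s>L^j\}|$ of
them. Call $j$ \emph{quiet} if the components at $j$ and at $j+1$ are the same. All
but at most $t$ values of $j$ are quiet.

For a quiet $j$, a $j$-cluster has diameter at most $tL^j$, and its distance from
the rest of $S$ and from the marked sites exceeds $L^{j+1}$. In particular
$L^{j+1}<n$. About one point of the cluster take the annulus of radii $2tL^j$ and
$L^{j+1}/3$. It is disjoint from $S$, and lemma \ref{arms} gives an event in it of
probability at most $L^{-\beta}$.

All these annuli are disjoint. For equal $j$ their centres are more than $L^{j+1}$
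apart. An annulus with a smaller index lies within distance $L^j/3$ of a point of
$S$. It is therefore inside the hole of a given annulus of index $j$ if this point
belongs to its cluster, and outside its outer boundary otherwise. The number of
annuli is at least
\[
\sum_{j\ge0}|\{s:d_s>L^j\}|-t^2\ \ge\ \sum_{s\in S}\log_Ld_s-t^2,
\]
and independence gives \eqref{tree} with $C=L^{\beta t^2}$.

It remains to sum \eqref{tree} over $S$. There are $(t+1)^{t-1}$ trees on the root
and $t$ labelled vertices. For each tree, sum over the positions of the vertices,
starting from the leaves. Given its parent, each vertex contributes at most
\[
5\max_{z\in\Lambda}\sum_{s\in\Lambda}\max(1,|s-z|)^{-\beta}=O(n^{2-\beta}),
\]
where the factor $5$ allows for the parent being the root. The total is
$O(n^{(2-\beta)t})$. \ \rule{0.5em}{0.5em}

\end{document}
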